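\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{BRANS-DICKE WORMHOLES ON LENS SPACES AND THEIR CONNECTED SUMS}

\bigskip

\textbf{Abstract}
\end{center}

Izmailov, Bhattacharya and Nandi showed that the Brans Class II solution is a regular vacuum wormhole with two asymptotically flat ends for $-2<\omega<-3/2$. We show that, for every $\omega<-3/2$, it is the first member of an infinite family. Every lens space with two points removed carries a static, geodesically complete, twice asymptotically flat wormhole, given in closed form. Hence the Ellis-Bronnikov wormhole is not unique in four dimensions, and the bound assumed in Yazadjiev's uniqueness theorem cannot be dropped. We further prove that a static axisymmetric wormhole always has an even number $N$ of ends. When the first Betti number vanishes, the possible topologies are exactly the $N$ times punctured connected sums of at most $N-1$ lens spaces, and for $N=2$ our family contains all the solutions.

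\bigskip

\textbf{I. Introduction}

Brans-Dicke theory is an attractive place to look for Lorentzian wormholes, since its own scalar field can hold a wormhole open with no matter added. Vacuum wormholes of the theory were studied by Agnese and La Camera [1] and by many authors after them. Working in the Jordan frame (JF), Izmailov, Bhattacharya and Nandi [2] continued the singular Class I solution of Brans [3] into his Class II. They obtained a regular wormhole with two asymptotically flat ends for $-2<\omega<-3/2$. The lower limit reflects their choice of an integration constant, and such solutions exist for all $\omega<-3/2$ [4,5]. In the Einstein frame (EF) they all become the Ellis-Bronnikov wormhole [4,6], with spatial section $\mathbb{R}\times S^{2}$.

With the range of $\omega$ settled, two questions remain.

(A) Is this the only regular static wormhole with two ends? Yazadjiev [7] proved that it is, provided that a certain combination $\mathcal{D}$ of the asymptotic field values obeys $\mathcal{D}\leq\pi$. Nozawa, Miyamoto and Torii [8] recently extended the theorem to all higher dimensions and found a five-dimensional wormhole with $\mathcal{D}>\pi$. To our knowledge, no example was known in four dimensions.

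(B) Which topologies and which numbers of ends can occur? Linear superpositions of wormholes [9] have conical struts on some of their sheets, as shown by Cl\'{e}ment [10] and by Gibbons and Volkov [11]. The closest work to ours is that of Makita, Izumi, Yoshida and Uemichi [12] (see also [13]). They found regular EF solutions in which $2p$ sheets branch from a single ring.

We answer (A) in the negative in Sec.~III. The solutions of [12] turn out to admit free cyclic groups of isometries, and the quotients have exactly two ends. In Secs.~IV and V we answer (B) for axisymmetric wormholes with vanishing first Betti number. Necessity comes from a maximum principle, and sufficiency from a construction of wormholes with many rings and no struts. The signature is $(-,+,+,+)$, spheres have positive curvature, and $16\pi G=c=1$.

\bigskip

\textbf{II. Static field equations}

The JF action of the vacuum theory is
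\begin{equation}
I=\int d^{4}x\,(-g)^{1/2}\left[\varphi\mathbf{R}-\omega\varphi^{-1}g^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}\right],\qquad\varphi>0. \tag{1}
\end{equation}
The EF metric is $\varphi g$. A static solution on $\mathbb{R}\times M$ can be written as
\begin{equation}
g=\varphi^{-1}\left(-e^{2u}dt^{2}+e^{-2u}h\right), \tag{2}
\end{equation}
where $u$, $\varphi$ and the Riemannian metric $h$ live on $M$. The field equations take the standard form
\begin{equation}
\mathbf{Ric}(h)=2\,du^{2}+\left(\omega+\tfrac{3}{2}\right)(d\ln\varphi)^{2},\qquad\Delta_{h}u=\Delta_{h}\ln\varphi=0. \tag{3}
\end{equation}

By a \textit{wormhole with $N$ ends}, $N\geq2$, we mean a smooth solution of (3) on a closed, connected, orientable three-manifold $\widehat{M}$ with $N$ points removed. Near each removed point there must be Cartesian coordinates in which $h-\delta$, $u-\mathrm{const}$ and $\ln\varphi-\mathrm{const}$ are $O(1/r)$, with the corresponding decay of two derivatives. The wormhole is \textit{axisymmetric} if the fields are invariant under an effective circle action which is an ordinary rotation in these coordinates.

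We shall use the following four facts.

(1) \textit{A wormhole has no horizon and is geodesically complete in the JF.} The lapse is bounded above and away from zero, and the spatial metric is complete. Energy conservation therefore bounds both $\dot{t}$ and the spatial speed along any geodesic, so the geodesic extends to all values of its affine parameter. The curvature in the static frame is bounded, since it is continuous and decays at the ends.

(2) \textit{A wormhole requires $\omega<-3/2$}, in agreement with [5,14]. By the splitting theorem [15], a complete manifold with $\mathbf{Ric}\geq0$ and more than one end is the product of a line and a compact manifold, and such a product is not asymptotically flat. This excludes $\omega\geq-3/2$. For $\omega<-3/2$ we put
\begin{equation}
\phi=\tfrac{1}{2}\sqrt{-2\omega-3}\,\ln\varphi,\qquad U=\phi+u,\qquad V=\phi-u. \tag{4}
\end{equation}
Then (3) becomes the static Einstein-phantom system
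\begin{equation}
\mathbf{Ric}(h)=-2\,dU\,dV,\qquad\Delta_{h}U=\Delta_{h}V=0. \tag{5}
\end{equation}
The same argument shows that neither $U$ nor $V$ is constant. For two ends, labelled $\pm$, the invariant of [7,8] is given by $\mathcal{D}^{2}=(U_{+}-U_{-})(V_{+}-V_{-})$.

(3) \textit{Weyl reduction.} Let $h=\bar{h}+\rho^{2}d\psi^{2}$, where $\bar{h}$ is a surface metric with Gauss curvature $K$ and nothing depends on $\psi$. The Ricci equation says that $\rho$ is harmonic on the surface and that
\[
K\bar{h}-\rho^{-1}\nabla^{2}\rho=-2\,dU\,dV.
\]
Let $z$ be a local harmonic conjugate of $\rho$, and put $\zeta=\rho+iz$ and $f=|\nabla\rho|$. Where $f\neq0$,
\begin{equation}
h=f^{-2}|d\zeta|^{2}+\rho^{2}d\psi^{2}. \tag{6}
\end{equation}
In any holomorphic coordinate $w$, both $U$ and $V$ obey
\begin{equation}
2\rho\,U_{w\bar{w}}+\rho_{w}U_{\bar{w}}+\rho_{\bar{w}}U_{w}=0, \tag{7}
\end{equation}
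which for $w=\zeta$ is the Laplace equation of flat space. The trace-free part and the trace of the Ricci equation are
\begin{equation}
d\ln f=\Omega\equiv2\,\mathrm{Re}\left(\frac{\rho\,U_{w}V_{w}}{\rho_{w}}\,dw\right), \tag{8}
\end{equation}
\begin{equation}
(\ln f)_{w\bar{w}}=-\mathrm{Re}\,(U_{w}V_{\bar{w}}). \tag{9}
\end{equation}
Eq.~(7) gives $\partial_{\bar{w}}(\rho U_{w}V_{w}/\rho_{w})=-\mathrm{Re}\,(U_{w}V_{\bar{w}})$. Hence $\Omega$ is closed and (9) follows from (8). So any holomorphic $\zeta$, together with solutions of (7) and (8), gives a solution of (5) wherever $\rho>0$ and $d\zeta\neq0$.

(4) \textit{Axis and infinity.} Suppose that $\zeta$ is a coordinate near a point of $\rho=0$, or near infinity in the half-plane $\rho\geq0$, and that $U$ and $V$ are bounded there. Curves are removable for bounded harmonic functions, so $U$ and $V$ are harmonic in flat space across the axis. Eq.~(8) reads
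\begin{equation}
\partial_{\rho}\ln f=\rho W,\qquad\partial_{z}\ln f=\rho\,(U_{\rho}V_{z}+U_{z}V_{\rho}),\qquad W\equiv U_{\rho}V_{\rho}-U_{z}V_{z}. \tag{10}
\end{equation}
Thus $\ln f$ is constant along the axis. Near infinity $\Omega=O(r^{-3})$, so $\ln f$ has a limit, which equals its value on both half-axes. Suppose this constant is zero. Then $\rho^{-2}\ln f=\int_{0}^{1}W(\lambda\rho,z)\lambda\,d\lambda$ is smooth near the axis, and $\rho^{-2}\ln f=O(r^{-4})$ at infinity. It follows that
\[
h=\delta+\rho^{-2}(f^{-2}-1)\left[(\rho\,d\rho)^{2}+\rho^{2}dz^{2}\right]
\]
is smooth on the axis and equals $\delta+O(r^{-2})$ at infinity.

\bigskip

\textbf{III. Lens space wormholes}

We start from the oblate Zipoy-Voorhees solution with a phantom field [11,16]. On the strip $w=\theta+i\xi$, $0\leq\theta\leq\pi$, take $a>0$ and
\begin{equation}
\zeta=a\sin w,\qquad\alpha=\tan^{-1}(\sinh\xi),\qquad R=\frac{|\cos w|}{\cosh\xi}. \tag{11}
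\end{equation}
Here $\rho=a\cosh\xi\sin\theta$ and $\alpha_{\xi}=1/\cosh\xi$, so $\alpha$ solves (7). Moreover
\[
\rho_{w}(\ln R)_{w}=\frac{a\cos w}{2}\cdot\frac{-\sin\theta}{2\cos w\cosh\xi}=\rho\,\alpha_{w}^{2}.
\]
Therefore (7) and (8) are solved by
\begin{equation}
u=\beta\alpha,\qquad\ln\varphi=\gamma\alpha,\qquad f=R^{\sigma^{2}},\qquad\sigma^{2}\equiv-\frac{2\omega+3}{4}\gamma^{2}-\beta^{2}, \tag{12}
\end{equation}
with real constants $\beta$ and $\gamma$. Since $R=1$ on the axis, fact (4) shows that the axis is regular and that $\xi\rightarrow\pm\infty$ are asymptotically flat ends. The metric (6) is
\begin{equation}
h=\frac{a^{2}}{\cos^{4}\alpha}\left[R^{2-2\sigma^{2}}\left(d\alpha^{2}+\cos^{2}\alpha\,d\theta^{2}\right)+(1-R^{2})\,d\psi^{2}\right], \tag{13}
\end{equation}
with $R^{2}=\sin^{2}\alpha+\cos^{2}\alpha\cos^{2}\theta$.

For $\sigma^{2}<2$ the ring $R=0$ has cone angle $2\pi(2-\sigma^{2})$.\footnote{For $\sigma^{2}\geq2$ the ring is at infinite distance and forms a third end, which is not asymptotically flat. The toroidal solutions of [16] have $\sigma^{2}=2$ or $3$, so they do not answer question (A).} We fix an integer $p\geq1$ and impose
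\begin{equation}
\sigma^{2}=2-\frac{1}{p}. \tag{14}
\end{equation}
This is the condition of [12,13], under which the $p$-fold cover branched along the ring is regular. We need a global form of that cover. On the unit sphere $S^{3}\subset\mathbb{C}^{2}$ write
\[
(Z_{1},Z_{2})=\left(se^{i\vartheta},\sqrt{1-s^{2}}\,e^{i\psi}\right),
\]
and substitute $\sin\alpha+i\cos\alpha\cos\theta=Z_{1}^{p}$. Then $R=s^{p}$, and the hemisphere metric $d\alpha^{2}+\cos^{2}\alpha\,d\theta^{2}$ equals $dR^{2}/(1-R^{2})+p^{2}R^{2}d\vartheta^{2}$. We arrive at
\begin{equation}
h=\frac{a^{2}}{(1-s^{2p}\cos^{2}p\vartheta)^{2}}\left[\frac{p^{2}ds^{2}}{1-s^{2p}}+p^{2}s^{2}d\vartheta^{2}+(1-s^{2p})\,d\psi^{2}\right], \tag{15}
\end{equation}
\begin{equation}
g=-e^{(2\beta-\gamma)\alpha}dt^{2}+e^{-(2\beta+\gamma)\alpha}h,\qquad\varphi=e^{\gamma\alpha},\qquad\alpha=\sin^{-1}\left(\mathrm{Re}\,Z_{1}^{p}\right). \tag{16}
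\end{equation}

The square bracket in (15) is a smooth metric on all of $S^{3}$. Near $s=0$ it equals
\[
p^{2}|dZ_{1}|^{2}+\frac{p^{2}s^{2p-2}}{1-s^{2p}}(s\,ds)^{2}+(1-s^{2p})\,d\psi^{2}.
\]
Near $s=1$, with $\kappa=\sqrt{1-s^{2p}}$, it equals
\[
(1-\kappa^{2})^{1/p-2}d\kappa^{2}+\kappa^{2}d\psi^{2}+p^{2}s^{2}d\vartheta^{2},
\]
and $\kappa e^{i\psi}$ is a smooth positive multiple of $Z_{2}$. The prefactor in (15) and the function $\alpha$ are smooth except at the $2p$ points $Z_{1}^{p}=\pm1$. Near each of these the substitution is one-to-one, so each is a copy of an asymptotically flat end of (13). The field equations hold for $0<s<1$, and hence on the whole punctured sphere by continuity.

The rotation $\vartheta\rightarrow\vartheta+2\pi/p$ preserves (15) and (16), but it fixes the ring, and dividing by it would bring back the cone. We therefore combine it with a rotation along the ring. For $q$ coprime to $p$, consider
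\begin{equation}
(Z_{1},Z_{2})\rightarrow\left(e^{2\pi i/p}Z_{1},\;e^{2\pi iq/p}Z_{2}\right). \tag{17}
\end{equation}
This map also preserves (15) and (16). It generates a free action of $\mathbb{Z}_{p}$, whose quotient is the lens space $L(p,q)$. It permutes cyclically the $p$ ends with $Z_{1}^{p}=1$, and likewise the $p$ ends with $Z_{1}^{p}=-1$. The quotient solution is thus smooth and has exactly two ends. No nontrivial group element maps an end to itself, so both ends are asymptotically flat with a full sphere at infinity.

Condition (14) can be solved for $\gamma$ whenever $\omega<-3/2$. \textit{We conclude that, for every $\omega<-3/2$, every lens space $L(p,q)$, every $a>0$ and every real $\beta$, Eqs.~(14)--(17) define a wormhole with two ends on $\widehat{M}=L(p,q)$. It has}
\begin{equation}
\mathcal{D}=\pi\sqrt{2-1/p}. \tag{18}
\end{equation}

For $p\geq2$ the fundamental group is $\mathbb{Z}_{p}$. The gradient of $\varphi$ vanishes exactly on the circle $s=0$, which rules out spherical symmetry. The simplest case is $\mathbb{RP}^{3}$ with two points removed, for which $\mathcal{D}=\pi\sqrt{3/2}$. The hypothesis $\mathcal{D}\leq\pi$ of [7,8] is therefore indispensable in four dimensions.

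To compare with [2], put $\gamma=C/\Lambda$ and $2\beta=(C+2)/\Lambda$. Then (14) reads
\begin{equation}
\left(2-\frac{1}{p}\right)\Lambda^{2}=C\left(1-\frac{\omega C}{2}\right)-(C+1)^{2}. \tag{19}
\end{equation}
The case $p=1$ is Class II. The weak field value $C=-1/(\omega+2)$ gives $-2<\omega<-3/2$ for every $p$.

Mass and scalar charge at one end do not reveal $p$. After subtracting constants, $u\simeq-a\beta/r$, $\ln\varphi\simeq-a\gamma/r$ and $h=\delta+O(r^{-2})$ at the end $\alpha=\pi/2$. If $(a,\beta,\gamma)$ is a solution with $p=1$, then $(a/\sigma,\sigma\beta,\sigma\gamma)$ is a solution on $L(p,q)$ with the same $1/r$ terms.

\bigskip

\textbf{IV. Restrictions on axisymmetric wormholes}

Consider now an arbitrary axisymmetric wormhole with $N$ ends and rotational Killing field $X$. The orbit space $Q=\widehat{M}/U(1)$ is a compact orientable surface [17]. Its boundary consists of the axis and the $N$ points at infinity. Finitely many interior points may be exceptional orbits. Such an orbit has an isotropy group $\mathbb{Z}_{p}$, $p\geq2$, which rotates the normal disc.

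Since $\mathbf{Ric}(X,\cdot)=0$, the twist $\ast(X\wedge dX)$ is constant. It vanishes on the axis, hence everywhere. The ordinary orbits thus form a flat circle bundle, and fact (3) applies locally with $\rho=|X|$.

We next describe the complex structure of $Q$. At an exceptional orbit we use the coordinate $w=v^{p}$, where $v$ is an isothermal coordinate on the normal disc in which $\mathbb{Z}_{p}$ acts by rotations. Near an axis point, or near an end, take coordinates in which $X$ is the standard rotation about the $x^{3}$ axis. The half-plane $x^{2}=0$, $x^{1}\geq0$ represents $Q$, and on it $\rho=x^{1}\sqrt{h_{22}}$. Hence $f=1$ on the axis, and $\zeta$ is a coordinate there. At an end $f\rightarrow1$ and $d\zeta=d(x^{1}\pm ix^{3})+O(1/r)$. So $\zeta$ maps a neighbourhood of the end one-to-one onto a neighbourhood of infinity in the half-plane, and we use $1/\zeta$ as coordinate.

The key estimate is
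\begin{equation}
f\leq1. \tag{20}
\end{equation}
To prove it, note that $f$ is continuous, and that it vanishes on exceptional orbits by symmetry. At an interior point with $f>0$ we may use the flat coordinates $(\rho,z)$. Eqs.~(8) and (9) then give
\[
\left|(\partial_{\rho}^{2}+\partial_{z}^{2})\ln f\right|=|\nabla U\cdot\nabla V|\leq|\nabla U|\,|\nabla V|=\rho^{-1}|\nabla\ln f|.
\]
Thus $\ln f$ solves a linear elliptic equation with locally bounded coefficients and no zeroth order term, and Hopf's strong maximum principle [18] applies. If $\sup f>1$, the supremum is attained on a nonempty set that is both closed and open. This contradicts $f=1$ on the axis, and (20) follows.

Now expand $U$ and $V$ in Legendre polynomials $P_{l}(z/r)$, about an axis point or about an end. By fact (2) and unique continuation, neither function is locally constant. Write their leading nonconstant terms as
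\[
b\,r^{l}P_{l},\quad b'r^{m}P_{m}\quad\text{(axis point)},\qquad b\,r^{-l}P_{l-1},\quad b'r^{-m}P_{m-1}\quad\text{(end)},
\]
with $l,m\geq1$ and $bb'\neq0$. Eq.~(10) implies $\partial_{r}\ln f=r(U_{r}V_{r}-U_{z}V_{z})$. Using $\partial_{z}(r^{l}P_{l})=lr^{l-1}P_{l-1}$ and $\partial_{z}(r^{-l}P_{l-1})=-lr^{-l-1}P_{l}$, we find
\begin{equation}
\ln f=\frac{lm\,bb'}{l+m}\,r^{\pm(l+m)}\left[P_{l}P_{m}-P_{l-1}P_{m-1}+o(1)\right], \tag{21}
\end{equation}
with the upper sign at an axis point and the lower sign at an end.

If $l\neq m$, the polynomial in (21) is nonzero and has zero integral over $[-1,1]$, so it changes sign. If $l=m\geq2$, it is negative at a zero of $P_{l}$ and positive at a zero of $P_{l-1}$. Both cases contradict (20), so $l=m=1$.

It follows that $U_{z}\neq0$ everywhere on the axis, and that $U$ has a nonzero monopole term at every end. On each boundary circle of $Q$, the local extrema of $U$ are therefore exactly the ends, and they are strict. Maxima and minima alternate round a circle. \textit{Hence every axisymmetric wormhole has an even number of ends, whatever its topology.}

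For the rest of this section let the first Betti number $b_{1}(\widehat{M})$ vanish. Orbits are connected, so $\pi_{1}(\widehat{M})$ maps onto $\pi_{1}(Q)$, and $Q$ must be a disc. Then $\zeta$ is single valued, and it is holomorphic at the exceptional orbits too because $\rho$ is bounded there. It is imaginary on the boundary and has a simple pole at each end. By Schwarz reflection it extends to a rational function of degree $N$. Such a function has $2N-2$ critical points, counted with multiplicity. None lies on the boundary, so exactly $N-1$ lie inside $Q$.

Let $w=0$ be an interior point with isotropy $\mathbb{Z}_{p}$, $p\geq1$, at which $d\zeta$ vanishes to order $k\geq0$. There $\bar{h}$ is a positive continuous multiple of $|w|^{2/p-2}|dw|^{2}$, so
\begin{equation}
\ln f=\left(k+1-\frac{1}{p}\right)\ln|w|+O(1). \tag{22}
\end{equation}
If $k=0$, then $U$ and $V$ are bounded harmonic functions off a circle in flat space, and so extend smoothly across it. By (10), $\ln f$ is then bounded, which forces $p=1$. Every exceptional orbit is thus a critical point of $\zeta$, and there are at most $N-1$ of them.

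This fixes the topology, by an argument of Raymond [17]. Cut the disc $Q$ along arcs that separate the exceptional points. Each arc joins two boundary points, so it lifts to a two-sphere. After these spheres are capped with balls, each piece lies over a disc with one exceptional point. Such a piece is determined by the holonomy of its flat bundle round that point. The holonomy is a generator of the isotropy group $\mathbb{Z}_{p}\subset U(1)$, and (17) realizes every generator as $q$ varies. \textit{Hence $\widehat{M}$ is a connected sum of at most $N-1$ lens spaces.} Here $S^{3}$ counts as the lens space with $p=1$.

For $N=2$ we can determine the fields as well. Map $Q$ onto the strip $0\leq\theta\leq\pi$ with the ends at $\xi=\pm\infty$. Then $\zeta$ is a rational function of $e^{iw}$ with simple poles at $0$ and $\infty$. Its real part is positive inside the strip and zero on the edges. After translations of $\xi$ and $z$, this leaves only $\zeta=a\sin w$.

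The function $\alpha$ of (11) is bounded and $h$-harmonic away from curves, so it is harmonic on $M$. It tends to $\pm\pi/2$ at the two ends. By the maximum principle, $u$ and $\ln\varphi$ are affine functions of $\alpha$, a form also obtained in [16]. Eq.~(8) and the value $f=1$ on the axis now give (12). The only critical point of $\zeta$ is $w=\pi/2$, with $k=1$, so (22) gives (14).

The ordinary orbits therefore have the same $\bar{h}$, $\rho$ and holonomy as those of one of the solutions of Sec.~III. The resulting isometry extends to the metric completions. \textit{Hence the solutions (14)--(17) are the only axisymmetric wormholes with two ends and $b_{1}=0$, up to additive constants in $u$ and $\ln\varphi$.}

\bigskip

\textbf{V. Wormholes with many rings}

We now show that every topology allowed by Sec.~IV occurs. The case $N=2$ is done, so let $n=N-1\geq3$ be odd. Let lens spaces $L(p_{j},q_{j})$, $j=1,\dots,n$, be given, with $p_{j}=1$ allowed.

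We shall place $n$ small rings on the axis of one central sheet, and let each ring open into a sheet of its own. This gives $n+1$ sheets, whereas the superpositions excluded in [10] have $2^{n}$. That an odd number of collinear sources can balance is known from [10,19]. Opening small necks at a balanced configuration is an idea familiar from minimal surfaces [20].

For $z_{1}<\dots<z_{n}$ define the Coulomb matrix
\begin{equation}
A_{jk}=\frac{\mathrm{sgn}(z_{j}-z_{k})}{(z_{j}-z_{k})^{2}}\quad(j\neq k),\qquad A_{jj}=0. \tag{23}
\end{equation}
Each principal minor of order $n-1$ is a rational function of the positions. It is not identically zero. Indeed, if the $n-1$ points involved form separate pairs of width $d\rightarrow0$, then $d^{2}$ times the submatrix tends to an invertible block diagonal matrix. We fix positions at which all these minors are nonzero.

Since $A$ is antisymmetric and of odd order, it has a null vector $e\neq0$. No component $e_{j}$ can vanish, because the minors are nonzero. For example, the positions $(-1,0,1)$ give $e=(4,-1,4)$. Put
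\begin{equation}
\nu_{j}=\mathrm{sgn}(e_{j})\sqrt{2-1/p_{j}},\qquad a_{j}^{0}=e_{j}/\nu_{j}>0. \tag{24}
\end{equation}

Take $\epsilon>0$ small and $a=(a_{1},\dots,a_{n})$ near $a^{0}$. Slit the half-plane $\rho\geq0$ along the segments $z=z_{j}$, $\rho\leq\epsilon a_{j}$. Near the $j$th slit write
\[
\zeta=iz_{j}+\epsilon a_{j}\sin w_{j},\qquad w_{j}=\theta+i\xi,\quad\xi>0,
\]
and attach the half-strip $\xi\leq0$ along $\xi=0$. With its $n+1$ points at infinity added, the resulting surface $Q$ is a disc. The critical points of $\zeta$ are the $n$ rings $w_{j}=\pi/2$.

In the Appendix we construct a bounded smooth solution $\chi$ of (7) on this surface such that, at the $j$th ring,
\begin{equation}
\chi_{\xi}=-\nu_{j},\qquad\chi_{\theta}=\epsilon^{2}\tau_{j}(\epsilon,a). \tag{25}
\end{equation}
The functions $\tau_{j}$ are smooth through $\epsilon=0$, and
\begin{equation}
\tau_{j}(0,a)=\frac{a_{j}}{\pi}\sum_{k}A_{jk}\nu_{k}a_{k}. \tag{26}
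\end{equation}

Form the closed one-form $\Omega$ of (8) with $U=V=\chi$. With $\hat{w}=w_{j}-\pi/2$ we have $\rho_{w}/\rho=-\hat{w}/2+O(|\hat{w}|^{3})$, and therefore
\begin{equation}
\Omega=\mathrm{Re}\left(\mu_{j}\frac{d\hat{w}}{\hat{w}}\right)+O(1),\qquad\mu_{j}=-4\chi_{w}^{2}\big|_{\hat{w}=0}=\left(\nu_{j}-i\epsilon^{2}\tau_{j}\right)^{2}. \tag{27}
\end{equation}
The period of $\Omega$ round the $j$th ring is thus $4\pi\epsilon^{2}\nu_{j}\tau_{j}$. By fact (4), $\Omega$ vanishes along the axis and is $O(r^{-3})$ at the ends. Stokes' theorem gives the identity
\begin{equation}
\sum_{j}\nu_{j}\tau_{j}(\epsilon,a)=0. \tag{28}
\end{equation}

At $(\epsilon,a)=(0,a^{0})$ all the $\tau_{j}$ vanish, because $Ae=0$. At this point the Jacobian of $(\tau_{1},\dots,\tau_{n-1})$ with respect to $(a_{1},\dots,a_{n-1})$ is $a_{j}^{0}A_{jk}\nu_{k}/\pi$, which is invertible. The implicit function theorem provides $a(\epsilon)$ with $\tau_{1}=\dots=\tau_{n-1}=0$ for all small $\epsilon$. By (28), $\tau_{n}=0$ as well.

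Fix such an $\epsilon>0$. All periods of $\Omega$ now vanish, so (8) has a single valued solution $\ln f$. The boundary of $Q$ is one circle, and by fact (4) $\ln f$ is constant along the whole of it. We take this constant to be zero. Then (6) is regular on every part of the axis and asymptotically flat at all $n+1$ ends.

It remains to examine the rings, where now $\mu_{j}=2-1/p_{j}$. The function $\ln f-\mu_{j}\ln|\hat{w}|$ is bounded by (27). By (9) its Laplacian is smooth, so the function itself extends smoothly to $\hat{w}=0$. Hence, with $\hat{w}=v^{p_{j}}$,
\begin{equation}
f^{-2}|d\zeta|^{2}=H(\hat{w})\,|\hat{w}|^{2/p_{j}-2}|d\hat{w}|^{2}=p_{j}^{2}H(v^{p_{j}})\,|dv|^{2}, \tag{29}
\end{equation}
where $H$ is smooth and positive. So $h$ and $\chi$ are smooth on the solid torus with coordinates $(v,\psi)$. They descend to its quotient by the free action
\[
(v,\psi)\rightarrow\left(e^{2\pi i/p_{j}}v,\;\psi+2\pi q_{j}/p_{j}\right).
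\]

The disc with the $n$ rings removed has a free fundamental group, generated by loops round the rings. It therefore carries a flat circle bundle whose holonomies match those of the $n$ quotient tori. We put the metric (6) on this bundle, insert the tori, and collapse the circles over the boundary. The fields are smooth and solve (5) on a dense set, hence everywhere. By the cutting argument of Sec.~IV,
\[
\widehat{M}=L(p_{1},q_{1})\#\cdots\#L(p_{n},q_{n}).
\]
Either orientation of a summand is available, through $q_{j}\rightarrow-q_{j}$. Finally, the JF solution is (2) with $u=\beta\chi$ and $\ln\varphi=\gamma\chi$, where $-(2\omega+3)\gamma^{2}/4-\beta^{2}=1$. This choice keeps $dU\,dV=d\chi^{2}$.

Together with Secs.~II--IV, this proves our main conclusion. \textit{Let $\widehat{M}$ be a closed, connected, orientable three-manifold with $b_{1}=0$, and let $N\geq2$. Vacuum Brans-Dicke theory has an axisymmetric wormhole with $N$ ends on $\widehat{M}$ if and only if $\omega<-3/2$, $N$ is even, and $\widehat{M}$ is a connected sum of at most $N-1$ lens spaces.}

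\bigskip

\textbf{VI. Summary}

The regular wormhole of [2] is the case $p=1$ of the family (14)--(17). This family exists on every lens space and throughout the range $\omega<-3/2$, which cannot be enlarged. Its members with $p\geq2$ are not spherically symmetric, and they show that static wormholes with two ends are not unique in four dimensions. Their local metric and their covers with $2p$ ends were known [11,12,16]. The new step is the twisted identification (17), which leaves two ends and no cone.

Under axial symmetry the number of ends is always even. If also $b_{1}=0$, we have found all solutions with two ends and all possible topologies for any number of ends. Even for $\widehat{M}=S^{3}$, the solutions of Sec.~V differ from those of [12], since $\rho$ has $N-1$ critical circles instead of one. As $\omega$ does not appear in (5), all these conclusions hold in Einstein-phantom theory as well.

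We have not studied stability. We also leave open the classification for $b_{1}>0$, uniqueness on $\mathbb{R}\times S^{2}$ without axial symmetry, and the existence of non-axisymmetric wormholes with an odd number of ends.

\begin{center}
\textbf{Appendix}
\end{center}

We construct $\chi$ by the classical method of reflections, beginning with a single ring. Let $E$ be the Ellis space, that is, (13) with $a=\sigma=1$. Project it to flat space by
\[
y=(\cosh\xi\sin\theta\cos\psi,\;\cosh\xi\sin\theta\sin\psi,\;\sinh\xi\cos\theta),
\]
and call $\xi>0$ the upper sheet. An axisymmetric function is harmonic on $E$ exactly when it solves (7). Away from the ring, this is the flat Laplace equation in $y$.

Let $\mathcal{H}$ be the Banach space of bounded axisymmetric harmonic functions on the flat ball $|y|<4$, with the supremum norm. Fix a smooth axisymmetric cutoff $\eta$ on $E$. It equals $1$ on the part $|y|\geq3$ of the upper sheet, and $0$ on the part $|y|\leq2$ and on the lower sheet. For $F\in\mathcal{H}$, the function $\Delta_{E}(\eta F)$ is supported in $2\leq|y|\leq3$, and we extend it by zero. There is a unique $G$ with
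\begin{equation}
\Delta_{E}G=-\Delta_{E}(\eta F),\qquad G\rightarrow0\text{ at both ends}. \tag{A1}
\end{equation}
To see this, solve the Dirichlet problem on $|\xi|\leq L$ and let $L\rightarrow\infty$. Since $\Delta_{E}\cos\alpha=-\cos^{5}\alpha<0$, the maximum principle gives the uniform bound $|G|\leq\mathrm{const}\cdot\Vert F\Vert\cos\alpha$. It also gives uniqueness, and hence axial symmetry. By interior estimates [18], the derivatives of $G$ at the ring are bounded linear functionals of $F$.

Given a constant $\nu$, define
\begin{equation}
\Psi=\eta F+G+\left(\nu+G_{\xi}|_{\mathrm{ring}}\right)\left(\frac{\pi}{2}-\alpha\right). \tag{A2}
\end{equation}
This function is bounded and harmonic on the union of $\xi\leq0$ with the part $|y|<4$ of the upper sheet. At the ring,
\[
\Psi_{\xi}=-\nu,\qquad\Psi_{\theta}=T[F]\equiv G_{\theta}|_{\mathrm{ring}}.
\]
Two cases are explicit, as substitution in (A1) confirms. For $F=1$ and $F=y_{3}$ respectively,
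\[
\eta F+G=\frac{1}{2}+\frac{\alpha}{\pi},\qquad\eta F+G=\frac{1}{\pi}\left[1+\left(\alpha+\frac{\pi}{2}\right)\sinh\xi\right]\cos\theta.
\]
Consequently
\begin{equation}
T[1]=0,\qquad T[y_{3}]=-1/\pi. \tag{A3}
\end{equation}

The scattered field $S=\Psi-F$ extends harmonically to the whole upper sheet and vanishes at infinity. For $|y|>4$ we write it as a Kelvin transform,
\[
S(y)=|y|^{-1}S^{\ast}\left(y/|y|^{2}\right).
\]
Here $S^{\ast}$ is bounded and harmonic on the ball of radius $1/4$, and it is a continuous affine function of $F$. Since $\pi/2-\alpha\simeq1/|y|$, we have $S^{\ast}(0)=\nu+O(\Vert F\Vert)$.

Now take $n$ rings, with incoming fields $F_{j}\in\mathcal{H}$ and constants $\nu_{j}$. Let $x$ be the position on the central sheet and $\hat{e}$ the unit vector along the axis. On that sheet put
\[
\chi(x)=\sum_{k}S_{k}\left(\frac{x-z_{k}\hat{e}}{\epsilon a_{k}}\right).
\]
This agrees with $\Psi_{j}$ near the $j$th slit, and so continues smoothly onto the $j$th attached sheet, provided that
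\begin{equation}
F_{j}(y)=\sum_{k\neq j}\frac{\epsilon a_{k}}{|Y_{jk}|}\,S_{k}^{\ast}\left(\frac{\epsilon a_{k}Y_{jk}}{|Y_{jk}|^{2}}\right),\qquad Y_{jk}=(z_{j}-z_{k})\hat{e}+\epsilon a_{j}y. \tag{A4}
\end{equation}

For small $\epsilon$ of either sign, the right hand side of (A4) is $\epsilon$ times a continuous affine map of $\mathcal{H}^{n}$ into itself. This map depends smoothly on $(\epsilon,a)$ in operator norm. Indeed, $|Y_{jk}|$ is bounded away from zero, and every derivative of $S_{k}^{\ast}$ near the origin is controlled by its supremum norm. The Neumann series therefore converges for small $\epsilon$. It gives a solution $F_{j}=O(\epsilon)$ that is smooth in $(\epsilon,a)$.

In particular $S_{k}^{\ast}(0)=\nu_{k}+O(\epsilon)$. Differentiating (A4) with respect to $y$ and integrating from $y=0$, we find, uniformly for $|y|<4$,
\begin{equation}
F_{j}(y)=F_{j}(0)-\epsilon^{2}a_{j}\,y_{3}\sum_{k}A_{jk}\nu_{k}a_{k}+O(\epsilon^{3}). \tag{A5}
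\end{equation}
By (A3), the smooth function $T[F_{j}]$ of $(\epsilon,a)$ equals $\pi^{-1}\epsilon^{2}a_{j}\sum_{k}A_{jk}\nu_{k}a_{k}+O(\epsilon^{3})$. Hence $\tau_{j}=T[F_{j}]/\epsilon^{2}$ is smooth through $\epsilon=0$, and (25) and (26) hold.

\bigskip

\textbf{References}

[1] A. G. Agnese and M. La Camera, Phys. Rev. D \textbf{51}, 2011 (1995).

[2] R. Izmailov, A. Bhattacharya and K. K. Nandi, \textit{Brans-Dicke Wormhole Revisited-II} [arXiv:1006.4819].

[3] C. H. Brans, Phys. Rev. \textbf{125}, 2194 (1962).

[4] K. A. Bronnikov, Acta Phys. Polon. B \textbf{4}, 251 (1973).

[5] K. A. Bronnikov, M. V. Skvortsova and A. A. Starobinsky, Grav. Cosmol. \textbf{16}, 216 (2010) [arXiv:1005.3262].

[6] H. G. Ellis, J. Math. Phys. \textbf{14}, 104 (1973).

[7] S. Yazadjiev, Phys. Rev. D \textbf{96}, 044045 (2017) [arXiv:1707.03654].

[8] M. Nozawa, U. Miyamoto and T. Torii, \textit{Wormrings in five dimensions} [arXiv:2612.38315].

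[9] A. I. Egorov, P. E. Kashargin and S. V. Sushkov, Class. Quant. Grav. \textbf{33}, 175011 (2016) [arXiv:1603.09552].

[10] G. Cl\'{e}ment, Gen. Rel. Grav. \textbf{48}, 76 (2016) [arXiv:1511.06249].

[11] G. W. Gibbons and M. S. Volkov, JCAP \textbf{05}, 039 (2017) [arXiv:1701.05533].

[12] Y. Makita, K. Izumi, D. Yoshida and K. Uemichi, \textit{Multi-Sheet Wormholes in the Gravitational Soliton Formalism} [arXiv:2505.16361].

[13] Y. Makita, K. Izumi and D. Yoshida, \textit{Charged multi-sheet wormhole solutions} [arXiv:2605.22799].

[14] K. A. Bronnikov and A. A. Starobinsky, JETP Lett. \textbf{85}, 1 (2007).

[15] J. Cheeger and D. Gromoll, J. Diff. Geom. \textbf{6}, 119 (1971).

[16] J. Estevez-Delgado and T. Zannias, J. Phys. Conf. Ser. \textbf{66}, 012029 (2007).

[17] F. Raymond, Trans. Amer. Math. Soc. \textbf{131}, 51 (1968).

[18] D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order} (Springer, Berlin, 2001).

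[19] W. Israel and K. A. Khan, Nuovo Cimento \textbf{33}, 331 (1964).

[20] M. Traizet, J. Diff. Geom. \textbf{60}, 103 (2002).

\end{document}
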